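# The Breakdown Point of Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Cheu, Smith, and Ullman showed that a few corrupted users can ruin non-interactive locally private protocols for several basic estimation problems. We characterize the corruption that $\varepsilon$-locally private protocols ($\varepsilon\le1$) can tolerate for *every* statistical task, with any amount of interaction. If the attacker can see a message before corrupting its sender, the largest tolerable fraction of corruptions is $\Theta(\varepsilon\rho)$, where $\rho$ is an explicit linear-algebraic parameter of the task. If the attacker must corrupt first, tolerating a $\gamma$ fraction is equivalent to solving the task with statistical queries of tolerance $\Theta(\gamma/\varepsilon)$, up to polynomial factors in the number of users. For non-interactive protocols, we determine the optimal error for every workload of linear queries up to a universal constant. It follows that interaction can reduce manipulation error by a factor of $\sqrt d$ in the original threat model. It also follows that, against the stronger attacker, the breakdown point of a task is polynomially related to its sample complexity.

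## 1 Introduction

In local differential privacy [EGS03, DMNS06, KLNRS11], users randomize their data before it leaves their devices. No curator has to be trusted, which is why the model has been deployed at scale [EPK14, App17]. The price is that the randomization runs on devices the collector does not control.

Cheu, Smith, and Ullman [CSU21] showed how high this price can be. An attacker who controls a $\gamma$ fraction of the users can move a private estimate of a mean by $\gamma/\varepsilon$, and an estimate of a distribution on $d$ items by about $\sqrt d\,\gamma/\varepsilon$. Lying about the inputs would move either by only $O(\gamma)$. That work and its successors treat one problem at a time, and the attacks in [CSU21, ASZ21] apply only to non-interactive protocols.

This leaves three basic questions. Which tasks are vulnerable, and by how much? Does interaction help? Is vulnerability a new obstacle, or another form of the large sample complexity of the local model? We answer all three from one principle:

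> *The vulnerability of a task to manipulation is determined by what statistical queries can learn about it.*

**Why Do Statistical Queries Govern Manipulation?** However long a protocol runs, everything it learns about user $i$ is summarized by one function of $x_i$: the likelihood of that user's messages. Privacy keeps this function within a factor $1\pm O(\varepsilon)$ of a constant, so after rescaling it is a statistical query. Suppose its means under $P$ and $Q$ differ by $\tau$. Then corrupting the user with probability about $\varepsilon\tau$ should make data from $P$ look like data from $Q$.

The difficulty is that the query is known only when the protocol ends, while the attacker must act as it runs and cannot undo a corruption. We give an exact online coupling whose cost is the running maximum of a martingale. Grothendieck's inequality then bounds this cost with no dependence on the number of rounds or users.

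### 1.1 A Representative Example: Answering $d$ Queries

Suppose each user holds $x_i\in\{\pm1\}^d$ and we want the mean with small $\ell_\infty$ error. We consider three attackers.

- An *oblivious* attacker picks its users before the protocol starts.
- An *adaptive* attacker picks them while watching the protocol.
- A *strongly adaptive* attacker can also read a message before deciding to corrupt its sender and replace it.

The first two are the attackers of [CSU21], extended to interactive protocols. The third is the strong contamination model of [ASZ21].

For this problem, [CSU21] achieves manipulation error $O(\gamma/\varepsilon)$ only against oblivious attackers, and proves a lower bound of $\Omega(\gamma/\varepsilon)$. Our theorems determine the other five cases.

| | Oblivious | Adaptive | Strongly adaptive |
|---|---|---|---|
| Non-interactive | $\gamma/\varepsilon$ [CSU21] | $\sqrt d\,\gamma/\varepsilon$ | $\sqrt d\,\gamma/\varepsilon$ |
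| Fully interactive | $\gamma/\varepsilon$ | $\gamma/\varepsilon$ | $\sqrt d\,\gamma/\varepsilon$ |

*Table 1: Optimal error up to constant factors, capped at 1, for $n\gtrsim d\log d/\gamma^2$ users.*

Thus interaction gains a factor of $\sqrt d$ against the adaptive attacker and nothing against the strongly adaptive one.

### 1.2 Summary of Results

A *task* $\mathcal T$ on a finite universe $\mathcal X$ consists of a family $\mathcal D$ of distributions on $\mathcal X$, a finite set $\mathcal Z$ of outputs, and a non-empty set $\mathcal T(P)\subseteq\mathcal Z$ of valid outputs for each $P\in\mathcal D$. The users hold independent samples from an unknown $P\in\mathcal D$. This covers estimation, testing, learning, and stochastic optimization. We write $\phi(P)=\mathbb E_{x\sim P}\,\phi(x)$.

**The Breakdown Point of Every Task.** For a finitely supported prior $\mu$ on $\mathcal D$ and any distribution $Q$ on $\mathcal X$, let
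$$
g(\mu)=\max_{z\in\mathcal Z}\Pr_{P\sim\mu}[z\in\mathcal T(P)],\qquad
\kappa(Q,\mu)=\max_{\phi:\mathcal X\to[-1,1]}\ \mathbb E_{P\sim\mu}|\phi(P)-\phi(Q)| .
$$
The first quantity is the chance of guessing a valid output. The second measures how well a single query separates a random $P$ from $Q$. Our parameter is
$$
\rho_\beta(\mathcal T)=\inf\{\kappa(Q,\mu): g(\mu)\le\beta\}.
$$

**Theorem 1.1 (Informal).** *Up to an arbitrarily small constant change in the success probability $\beta$, the largest fraction of strongly adaptive corruptions under which $\mathcal T$ can be solved is $\Theta(\varepsilon\rho_\beta(\mathcal T))$. The attack defeats fully interactive protocols with any number of users. The protocol uses one bit from each of $O(\log|\mathcal X|/\varepsilon^2\rho_\beta^4)$ users.*

For decision problems, no change in $\beta$ is needed (Corollary 6.1).

**Attackers Who Must Corrupt First.** A statistical query (SQ) algorithm of tolerance $\tau$ learns about $P$ only through estimates of $\phi(P)$ with error at most $\tau$ [Kea98].

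**Theorem 1.2 (Informal).** *If $\mathcal T$ can be solved with $q$ statistical queries of tolerance $\tau$, then it can be solved by $O(q\log q/\varepsilon^2\tau^2)$ users despite an $\Omega(\varepsilon\tau)$ fraction of adaptive corruptions. Conversely, if a fully interactive protocol with $n$ users solves $\mathcal T$ despite a $\gamma$ fraction of oblivious corruptions, then $\mathcal T$ can be solved with $\mathrm{poly}(n,\log|\mathcal X|)$ queries of tolerance $\Omega(\gamma/\varepsilon)$.*

The correspondence between corruption and tolerance loses only a constant factor. So every SQ lower bound yields a manipulation attack, and every SQ algorithm yields a robust protocol. Interactive protocols can also tolerate adaptive corruptions as well as oblivious ones, at polynomial cost in users.

**Non-Interactive Protocols for Linear Queries.** A workload is a matrix $W\in\mathbb R^{k\times\mathcal X}$, and the goal is to estimate $WP$ in $\ell_\infty$. Let $\gamma_2(A)$ be the least value of $\max_j\|u_j\|_2\cdot\max_x\|v_x\|_2$ over factorizations $A_{jx}=\langle u_j,v_x\rangle$. Define
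$$
\omega_W(\tau)=\min_{A\in\mathbb R^{k\times\mathcal X},\ w\in\mathbb R^k}\Big\{\tau\,\gamma_2(A)+\|W-A-w\mathbf 1^{\top}\|_{\max}\Big\}.
$$

**Theorem 1.3 (Informal).** *For every $W$ and $n\ge\log(2k)/\gamma^2$, the optimal error of a non-interactive protocol is $\Theta(\omega_W(\gamma/\varepsilon))$, against both adaptive and strongly adaptive attackers.*

This also settles non-interactive mean estimation in every norm (Section 6.3).

**Manipulation and Sample Complexity.** Let $n^*$ be the number of users needed to solve a task with full interaction and *no* attacker. Let $\gamma^*$ be the task's breakdown point against strongly adaptive attackers. Up to constant changes in the success probability, we show that
$$
\frac1{\sqrt{n^*}}\ \lesssim\ \gamma^*\ \lesssim\ \Big(\frac{\varepsilon^2\log|\mathcal X|}{n^*}\Big)^{1/4}.
$$
So, up to polynomial factors and $\log|\mathcal X|$, the tasks that are easy to manipulate are exactly those that need many users.

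**Scope.** We treat pure privacy with $\varepsilon\le1$, and we do not bound running time. The protocol of Theorem 1.2 is efficient whenever the SQ algorithm is. The other constructions need not be.

### 1.3 Related Work

The closest works are [CSU21] and that of Acharya, Sun, and Zhang [ASZ21]. The latter attacks non-interactive protocols for learning and testing discrete distributions, by coupling messages in earth-mover distance. Other specific problems and mechanisms are studied in [CJG21, CS23, LBY23, Z+26]. Cryptographic defenses [AJL04, MN06, BC+26] lie outside our information-theoretic model.

Kasiviswanathan et al. [KLNRS11] showed that sequentially interactive local protocols are polynomially equivalent to SQ algorithms. Their simulation needs tolerance inversely polynomial in $n$, whereas Theorem 1.2 identifies the tolerance with the corruption level. Because full interaction can be exponentially more powerful than sequential interaction [JMNR19, JMR20], some dependence on $|\mathcal X|$ in Theorem 1.2 is necessary.

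Our parameter comes from Feldman [Fel17]. The quantity $\kappa$ is his average discrimination, and $1/\rho_\beta$ is a variant of his combined statistical dimension, which determines SQ complexity up to polynomial factors. Our two uses of multiplicative weights follow his universal SQ algorithm. Edmonds, Nikolov, and Ullman [ENU20] used $\gamma_2$ and Grothendieck's inequality to characterize non-interactive sample complexity without manipulation.

We borrow three further ideas. The product form of transcript probabilities is standard in communication complexity and was used for estimation in [BGMNW16, DR19]. The two-point attack of Section 4 is the usual one for Huber contamination [CGR18]. The protocol of Section 5.3 draws on Feige's lightest-bin protocol [Fei99] and on private self-selection as in Algorand [CM19].

### 1.4 Organization

Section 2 defines the model. Section 3 attacks interactive protocols, and Section 4 attacks non-interactive protocols for linear queries. Section 5 gives the matching protocols. Section 6 derives the consequences stated above.

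## 2 Threat Model and Preliminaries

### 2.1 Local Differential Privacy

A *protocol* $\Pi$ for $n$ users is a finite rooted tree whose leaves carry outputs. We identify a node $t$ with the partial transcript leading to it, and write $ty$ for its child along edge $y$. Each internal node is either a public coin or belongs to a user $i$, who sends $y$ with probability $p_t(y\mid x_i)$. This covers users with private state, since we can take $p_t$ to be the law of the next message given the datum and the user's earlier messages. We delete nodes that no dataset can reach.

**Definition 2.1.** $\Pi$ is *$\varepsilon$-locally private* if changing one user's datum changes the probability of every leaf by a factor of at most $e^\varepsilon$.

Such a protocol is *fully interactive*. It is *sequentially interactive* if each user speaks at most once. It is *non-interactive* if a public string $S$ is drawn and then each user sends one message $y_i\sim R_{i,S}(x_i)$.

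Let $L_i(t,x)$ be the product of the probabilities with which user $i$, holding $x$, sends its messages on the path to $t$. Let $c(t)$ be the product of the coin probabilities on that path. Then $t$ is reached with probability $c(t)\prod_iL_i(t,x_i)$. Summing Definition 2.1 over the leaves below $t$ and cancelling the other factors gives
$$
0<L_i(t,x)\le e^\varepsilon L_i(t,x')\quad\text{for all } i,t,x,x'. \tag{1}
$$
Write $L_i(t,P)=\mathbb E_{x\sim P}L_i(t,x)$, and let $\Pi(P)$ be the law of the transcript on independent samples from $P$. Under $\Pi(P)$, node $t$ has probability $c(t)\prod_iL_i(t,P)$. If $t$ belongs to user $i$, then
$$
\sum_yL_i(ty,P)=L_i(t,P). \tag{2}
$$

### 2.2 Threat Model: Manipulation Attacks

The attacker knows $\Pi$ and $P$, sees the transcript, and corrupts at most $\gamma n$ users. It learns a user's datum on corrupting that user, and chooses all of the user's messages from then on.

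- An *oblivious* attacker makes all corruptions before the protocol starts.
- An *adaptive* attacker may corrupt users at any time between messages.
- A *strongly adaptive* attacker [GKP15] may also see the message an uncorrupted user is about to send, then corrupt that user and replace the message.

A protocol *solves $\mathcal T$ with probability $\beta$* against a class of attackers if, for every $P\in\mathcal D$ and every attacker in the class, its output lies in $\mathcal T(P)$ with probability at least $\beta$. The *breakdown point* $\gamma^*_\beta(\mathcal T)$ is the supremum of those $\gamma$ for which some $\varepsilon$-locally private protocol, with any number of users, does so against strongly adaptive attackers.

An *SQ algorithm* of tolerance $\tau$ adaptively asks queries $\phi:\mathcal X\to[-1,1]$ and receives answers within $\tau$ of $\phi(P)$. It must succeed however these answers are chosen as a function of its past queries. To keep protocols finite, we assume it chooses each query from a finite set.

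### 2.3 Notational Conventions and Standard Tools

Throughout, $0<\varepsilon\le1$, $\gamma>0$, $\eta\in(0,1)$, and $|\mathcal X|\ge2$. Note that $e^\varepsilon-1\le(e-1)\varepsilon\le2\varepsilon$.

Let $c_\varepsilon=\frac{e^\varepsilon+1}{e^\varepsilon-1}\le2.17/\varepsilon$. For $a\in[-1,1]$, *randomized response* $\mathrm{RR}(a)$ is the random variable in $\{\pm c_\varepsilon\}$ with mean $a$. It is $\varepsilon$-private.

**Fact 2.2 (Grothendieck's inequality [Kri79, LS09]).** *There is a constant $K_G<1.783$ such that, for every real matrix $M$ and all vectors $u_j,v_x$ of Euclidean norm at most 1,*
$$
\sum_{j,x}M_{jx}\langle u_j,v_x\rangle\le K_G\max_{s_j,\phi_x\in\{\pm1\}}\sum_{j,x}M_{jx}s_j\phi_x .
$$
*Dually, every real matrix $A$ equals $K_G\gamma_2(A)\,\mathbb E[s\phi^\top]$ for some distribution over pairs of sign vectors $(s,\phi)$.*

**Fact 2.3 (Multiplicative weights [CL06]).** *Fix $J$, let $h=\sqrt{2\ln|\mathcal X|/J}$, and set $Q_j(x)\propto\exp(h\sum_{l<j}f_l(x))$. For all $f_1,\dots,f_J:\mathcal X\to[-1,1]$ and every $P$,*
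$$
\sum_{j=1}^J\big(f_j(P)-f_j(Q_j)\big)\le\sqrt{2J\ln|\mathcal X|}.
$$

**Fact 2.4 (Freedman [Fre75]).** *If martingale differences are bounded by 1 and their conditional variances sum to at most $V$, then their sum exceeds $u$ in absolute value with probability at most $2\exp(-u^2/(2V+2u/3))$.*

## 3 Attacks Against Interactive Protocols

Fix an $\varepsilon$-locally private protocol $\Pi$, a true distribution $P$, and a reference distribution $Q$. We first show how to make an execution on $P$ look exactly like an honest execution on $Q$. We then bound the cost of doing so in two ways.

### 3.1 Steering the Transcript

Define
$$
r_i(t)=\frac{L_i(t,P)}{L_i(t,Q)},\qquad r_i^*(t)=\max_{t'\preceq t}r_i(t'),
$$
where $t'$ ranges over the path from the root to $t$. By (1), $r_i(t)\in[e^{-\varepsilon},e^{\varepsilon}]$. Without an argument, $r_i$ and $r_i^*$ denote the values at a random leaf drawn from $\Pi(Q)$.

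Under $\Pi(Q)$, the process $r_i(t)$ is a martingale starting at 1. Indeed, it changes only at nodes of user $i$. There the next message is $y$ with probability $L_i(ty,Q)/L_i(t,Q)$, so (2) gives the martingale property.

**Lemma 3.1 (Steering).** *For every $\lambda\in[0,1)$ there is a strongly adaptive attacker, with no bound on its budget, such that on data from $P$:*

1. *it starts by corrupting each user independently with probability $\lambda$;*
2. *the transcript has law exactly $\Pi(Q)$;*
3. *user $i$ is corrupted after the start with probability at most $\mathbb E\big[((1-\lambda)r_i^*-1)_+\big]$.*

*Proof.* Let
$$
s_i(t)=\min\{1-\lambda,\ 1/r_i^*(t)\},\qquad B_i(t)=L_i(t,Q)-s_i(t)L_i(t,P).
$$
Then $s_i$ is positive and non-increasing along every path, and $B_i\ge0$. After the initial corruptions, the attacker acts as follows at a node $t$ of user $i$.

- If $i$ is uncorrupted and about to send $y$, let the message through with probability $s_i(ty)/s_i(t)$. Otherwise corrupt $i$.
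- If $i$ is corrupted, whether earlier or just now, send $y$ with probability proportional to $B_i(ty)$.

We claim that the probability of reaching $t$, with corrupted set $C$ and with data $(x_i)_{i\notin C}$, is
$$
c(t)\prod_{i\notin C}s_i(t)P(x_i)L_i(t,x_i)\prod_{i\in C}B_i(t). \tag{3}
$$
This holds at the root, where $s_i=1-\lambda$ and $B_i=\lambda$. A public coin changes only $c(t)$. At a node of user $i$, only the factor of user $i$ changes. If $i$ stays uncorrupted and sends $y$, that factor becomes
$$
s_i(t)P(x_i)L_i(t,x_i)\cdot p_t(y\mid x_i)\cdot\frac{s_i(ty)}{s_i(t)}=s_i(ty)P(x_i)L_i(ty,x_i).
$$
By (2), the total weight with which $i$ is corrupted after this step is
$$
B_i(t)+\sum_y\big(s_i(t)-s_i(ty)\big)L_i(ty,P)=L_i(t,Q)-\sum_ys_i(ty)L_i(ty,P)=\sum_yB_i(ty).
$$
The attacker splits this weight in proportion to $B_i(ty)$, so message $y$ receives weight $B_i(ty)$. If the sum is zero, this case has probability zero. This proves (3).

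Summing (3) over the data and over $C$ gives $c(t)\prod_iL_i(t,Q)$, which proves item 2. By (3), conditioned on a leaf $t$, user $i$ is uncorrupted with probability $s_i(t)r_i(t)$. Since $\mathbb E r_i=1$, the probability that $i$ is corrupted after the start is
$$
1-\lambda-\mathbb E[s_ir_i]=\mathbb E\big[r_i\,(1-\lambda-1/r_i^*)_+\big]\le\mathbb E\big[((1-\lambda)r_i^*-1)_+\big].\qquad\square
$$

### 3.2 The Strongly Adaptive Attack

Let $\Delta(P)=\big(\frac1n\sum_i\mathbb E[(r_i-1)^2]\big)^{1/2}$. The next lemma bounds this quantity by what a single query can see.

**Lemma 3.2.** *For every prior $\mu$, we have $\mathbb E_{P\sim\mu}\Delta(P)\le3.1\,\varepsilon\,\kappa(Q,\mu)$.*

*Proof.* Consider the $L_2$ space of functions of $(i,t)$, where $i$ is uniform in $[n]$ and the leaf $t$ is drawn from $\Pi(Q)$. For each $x$, define the vector
$$
v_x(i,t)=\frac{L_i(t,x)}{L_i(t,Q)}-1 .
$$
Neither the space nor the vectors depend on $P$, and (1) gives $\|v_x\|\le e^\varepsilon-1$. Moreover $\Delta(P)=\|\sum_x(P(x)-Q(x))v_x\|$. Choose unit vectors $u_P$ that attain these norms, and let $M_{P,x}=\mu(P)(P(x)-Q(x))$. By Fact 2.2,
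$$
\mathbb E_\mu\Delta(P)=\sum_{P,x}M_{P,x}\langle u_P,v_x\rangle
\le K_G(e^\varepsilon-1)\max_{\phi\in\{\pm1\}^{\mathcal X}}\mathbb E_\mu|\phi(P)-\phi(Q)| .
$$
Finally, $K_G(e-1)<3.1$. $\square$

**Theorem 3.3.** *For every $\varepsilon$-locally private protocol and all $Q$, $\mu$, and $\gamma$, there are a $P$ in the support of $\mu$ and a strongly adaptive attacker corrupting at most $\gamma n$ users such that the output is valid with probability at most*
$$
g(\mu)+\frac{7\varepsilon\,\kappa(Q,\mu)}{\gamma}.
$$
*In particular, $\gamma^*_{\beta+\eta}(\mathcal T)\le7\varepsilon\rho_\beta(\mathcal T)/\eta$.*

*Proof.* Apply Lemma 3.1 with $\lambda=0$. By Doob's $L_2$ maximal inequality and Cauchy–Schwarz, the expected number of corruptions is at most
$$
\sum_i\mathbb E[r_i^*-1]\le2\sum_i\big(\mathbb E[(r_i-1)^2]\big)^{1/2}\le2n\Delta(P).
$$
Let the attacker give up when it would exceed its budget. By Markov's inequality, this happens with probability at most $2\Delta(P)/\gamma$. So the output is valid with probability at most
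$$
\Pr_{z\sim\Pi(Q)}[z\in\mathcal T(P)]+2\Delta(P)/\gamma .
$$
Now average over $P\sim\mu$. The law $\Pi(Q)$ does not depend on $P$, so the first term averages to at most $g(\mu)$. Lemma 3.2 bounds the second. $\square$

### 3.3 The Oblivious Attack

If no $r_i$ ever exceeds $1+\lambda$, the initial corruptions of Lemma 3.1 suffice. Otherwise, some user's likelihood is a query that separates $P$ from $Q$. This dichotomy turns a robust protocol into an SQ algorithm.

**Theorem 3.4.** *Suppose an $\varepsilon$-locally private protocol with $n$ users solves $\mathcal T$ with probability $\beta$ against oblivious attackers who corrupt at most $m=\gamma n\ge6\ln(2/\eta)$ users. Suppose $\tau=\gamma/(32\varepsilon)\le1$. Then an SQ algorithm of tolerance $\tau$ solves $\mathcal T$ with probability $\beta-\eta$, using $\tilde O(n\log|\mathcal X|/\eta\tau^3)$ queries.*

*Proof.* Let $\lambda=\gamma/2=16\varepsilon\tau$. For any $Q$, let $\nu_Q$ be the law of the query
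$$
\phi(x)=\frac1{2\varepsilon}\Big(\frac{L_i(t,x)}{L_i(t,Q)}-1\Big),
$$
where $i$ is uniform and $t\sim\Pi(Q)$. It can be sampled without knowing $P$. We have $|\phi|\le1$ and $\phi(Q)=0$. Also, $\phi(P)>4\tau$ exactly when $r_i(t)>1+\lambda/2$. Call $Q$ *good* if
$$
\Pr_{\phi\sim\nu_Q}[\phi(P)>4\tau]\le p_0:=\frac{\eta\tau}{2\varepsilon n}.
$$

*Step 1: if $Q$ is good, the output of $\Pi(Q)$ is usually valid for $P$.* The quantity $((1-\lambda)r_i^*-1)_+$ is at most $2\varepsilon$, and it vanishes unless $r_i^*>1+\lambda$. Doob's inequality for the submartingale $(r_i(t)-1-\lambda/2)_+$, which is also at most $2\varepsilon$, gives
$$
\Pr[r_i^*>1+\lambda]\le\frac{4\varepsilon}{\lambda}\Pr[r_i>1+\lambda/2].
$$
So the attacker of Lemma 3.1 corrupts some user after the start with probability at most $8\varepsilon^2np_0/\lambda=\eta/4$. By a Chernoff bound, its initial set has more than $m$ users with probability at most $e^{-m/6}\le\eta/2$.

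Consider the oblivious attacker that makes only the initial corruptions, and makes none if there would be more than $m$. Its execution agrees with the steered one outside these two events. Hence the output of $\Pi(Q)$ lies in $\mathcal T(P)$ with probability at least $\beta-3\eta/4$.

*Step 2: finding a good $Q$.* Let $J=\lceil\ln|\mathcal X|/2\tau^2\rceil$ and $K=\lceil\ln(4J/\eta)/p_0\rceil$, and maintain $Q_j$ as in Fact 2.3. In round $j$, ask $K$ independent queries from $\nu_{Q_j}$. If some answer exceeds $3\tau$, let $f_j$ be that query and continue. Otherwise, simulate a fresh run of $\Pi(Q_j)$ and return its output.

Each update has $f_j(P)-f_j(Q_j)>2\tau$. Since $2\tau J\ge\sqrt{2J\ln|\mathcal X|}$, Fact 2.3 shows that the algorithm stops within $J$ rounds. A query with $\phi(P)>4\tau$ forces an update, so the algorithm stops at a $Q_j$ that is not good with probability at most $J(1-p_0)^K\le\eta/4$. It asks at most $JK$ queries. $\square$

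## 4 Attacks Against Non-Interactive Protocols for Linear Queries

The attacker in this section looks only at the public string. It is therefore a public-string-adaptive attacker in the sense of [CSU21]. We show that any protocol that resists it contains a good factorization of the workload.

**Theorem 4.1.** *Suppose a non-interactive $\varepsilon$-locally private protocol estimates $WP$ with $\ell_\infty$ error at most $\alpha$, with probability $2/3$, for every $P$ and every adaptive attacker corrupting at most $\gamma n$ users. Then $\alpha\ge\omega_W(\gamma/\varepsilon)/17$.*

*Proof.* Fix $x_0\in\mathcal X$. Draw a uniform user $i$, the public string $S$, and a message $y\sim R_{i,S}(x_0)$. Let $\nu$ be the law of the query
$$
\phi(x)=\frac1{2\varepsilon}\Big(\frac{R_{i,S}(y\mid x)}{R_{i,S}(y\mid x_0)}-1\Big)\in[-1,1].
$$
Put $N(v)=\mathbb E_\nu|\langle\phi,v\rangle|$ and $\tau=\gamma/(8\varepsilon)$. For distributions $P$ and $P'$, let $d_{i,S}$ be the total variation distance between $R_{i,S}(P)$ and $R_{i,S}(P')$. Then $\mathbb E_{i,S}\,d_{i,S}=\varepsilon N(P-P')$.

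*The attack.* Suppose $N(P-P')\le\tau$. On data from $P$, corrupt each user $i$ independently with probability $d_{i,S}/(1+d_{i,S})$. A corrupted user sends a message drawn in proportion to $(R_{i,S}(P')-R_{i,S}(P))_+$. Given $S$, the messages are then independent, with laws
$$
\frac{\max\{R_{i,S}(P),R_{i,S}(P')\}}{1+d_{i,S}}.
$$
The symmetric attack on data from $P'$ produces the same law.

Each attack makes at most $\gamma n/8$ corruptions in expectation, so it exceeds the budget with probability at most $1/8$. Under the common law, the output is therefore within $\alpha$ of $WP$ with probability at least $2/3-1/8>1/2$, and likewise for $WP'$. Hence $\|W(P-P')\|_\infty\le2\alpha$.

*The factorization.* Let $V_0$ be the space of vectors whose entries sum to zero. Every $v\in V_0$ with $\|v\|_1\le2$ is a difference of two distributions. By homogeneity, each row $W_j$ satisfies
$$
|\langle W_j,v\rangle|\le\alpha\|v\|_1+\frac{2\alpha}{\tau}N(v)\qquad\text{for all } v\in V_0 .
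$$
Embed $V_0$ in $\ell_1(\mathcal X)\oplus L_1(\nu)$ by $v\mapsto(v,(\langle\phi,v\rangle)_\phi)$ and apply the Hahn–Banach theorem. We obtain a vector $E_j$ with $\|E_j\|_\infty\le\alpha$ and a function $h_j$ with $|h_j|\le1$ such that $W_j-E_j-A_j$ is orthogonal to $V_0$, where
$$
A_j(x)=\frac{2\alpha}{\tau}\,\mathbb E_\nu[h_j(\phi)\phi(x)].
$$
A vector orthogonal to $V_0$ is constant, so $W=A+E+w\mathbf 1^\top$ for some $w$. The last display factors $A$ through $L_2(\nu)$, so $\gamma_2(A)\le2\alpha/\tau$. Therefore $\omega_W(\gamma/\varepsilon)\le16\alpha+\alpha$. $\square$

## 5 Protocols with Optimal Robustness to Manipulation

In each protocol below, the only data-dependent action of an honest user is a single randomized response. So each is $\varepsilon$-locally private, whatever the other users do.

### 5.1 Warmup: Linear Queries

**Theorem 5.1.** *For every $W\in\mathbb R^{k\times\mathcal X}$ there is a non-interactive protocol with one-bit messages whose error, against strongly adaptive attackers, is at most $8\,\omega_W(\tau)$ with probability $1-\eta$, where*
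$$
\tau=\frac1\varepsilon\Big(\gamma+\sqrt{\frac{\ln(2k/\eta)}{n}}\Big).
$$

*Proof.* Let $(A,w)$ attain $\omega_W(\tau)$. By Fact 2.2, write $A=\Lambda\,\mathbb E[s\phi^\top]$ with $\Lambda=K_G\gamma_2(A)$. The protocol is:

1. Publicly draw an independent copy $(s_i,\phi_i)$ of $(s,\phi)$ for each user.
2. User $i$ sends $y_i\sim\mathrm{RR}(\phi_i(x_i))$.
3. Output $w+\frac\Lambda n\sum_iy_is_i$.

In an honest run, the vectors $\Lambda y_is_i$ are independent, have mean $AP$, and have entries $\pm\Lambda c_\varepsilon$. By Hoeffding's inequality, with probability $1-\eta$ their average is within $\Lambda c_\varepsilon\sqrt{2\ln(2k/\eta)/n}$ of $AP$ in every coordinate. Changing any $\gamma n$ messages moves each coordinate by at most $2\Lambda c_\varepsilon\gamma$. These two terms sum to at most $8\tau\gamma_2(A)$. Finally, $\|WP-AP-w\|_\infty\le\|W-A-w\mathbf 1^\top\|_{\max}$. $\square$

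Theorems 4.1 and 5.1 prove Theorem 1.3, because $\omega_W(C\tau)\le C\omega_W(\tau)$ for $C\ge1$.

### 5.2 Arbitrary Tasks

A strongly adaptive attacker can falsify the answer to any particular query completely. We therefore use an algorithm that needs only the *average* error of its answers to be small.

**Theorem 5.2.** *Let $\beta\le1$ and $0<\rho\le\min\{1,\rho_\beta(\mathcal T)\}$. There is a universal constant $C$ such that, for every $n\ge C\ln|\mathcal X|/(\eta^4\varepsilon^2\rho^4)$, some sequentially interactive protocol with one-bit messages solves $\mathcal T$ with probability $\beta-\eta$ against strongly adaptive attackers corrupting at most $\gamma n$ users, where $\gamma=\eta\varepsilon\rho/36$.*

*Proof.* We first show that for every $Q$ there is a distribution $\zeta_Q$ on pairs $(z,\phi)\in\mathcal Z\times\{\pm1\}^{\mathcal X}$ with
$$
\mathbb E_{(z,\phi)\sim\zeta_Q}\Big[\mathbf 1[z\in\mathcal T(P)]+\frac{|\phi(P)-\phi(Q)|}{\rho}\Big]\ge\beta\qquad\text{for all } P\in\mathcal D. \tag{4}
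$$
View the bracket as a payoff vector indexed by $(z,\phi)$, one for each $P$. By convexity, the maximum defining $\kappa$ is attained at a sign vector. So the average of the payoff vectors under a prior $\mu$ has largest coordinate $g(\mu)+\kappa(Q,\mu)/\rho$. This is at least $\beta$, because either $g(\mu)>\beta$ or $\kappa(Q,\mu)\ge\rho$.

Thus the convex hull of the payoff vectors misses the set of vectors with all coordinates below $\beta$. A separating hyperplane has a non-negative normal, and normalizing it gives $\zeta_Q$.

*The protocol.* Let $J=\lceil32\ln|\mathcal X|/(\eta\rho)^2\rceil$ and $b=\lfloor n/J\rfloor$. For large $C$ we have $b\ge(18/\eta\varepsilon\rho)^2$ and $Jb\ge n/2$. Maintain $Q_j$ as in Fact 2.3. In round $j=1,\dots,J$:

1. Publicly draw $(z_j,\phi_j)\sim\zeta_{Q_j}$.
2. Ask $b$ new users for $\mathrm{RR}(\phi_j(x_i))$, and let $a_j$ be the average of their messages.
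3. Set $f_j=\phi_j$ if $a_j\ge\phi_j(Q_j)$, and $f_j=-\phi_j$ otherwise.

After the last round, output $z_j$ for a uniformly random $j$.

*Analysis.* Let $e_j=|a_j-\phi_j(P)|$, and let $m_j$ be the number of users of round $j$ who are ever corrupted. Condition on everything up to the choice of $\phi_j$. The users of round $j$ who are still uncorrupted hold independent samples from $P$. Assign fresh imaginary samples to the others.

The $b$ messages that would be sent honestly are then independent, with mean $\phi_j(P)$ and magnitude $c_\varepsilon$. The actual messages differ from them in at most $m_j$ places. Since $\sum_jm_j\le\gamma n\le2\gamma Jb$,
$$
\frac1J\sum_j\mathbb E e_j\le\frac{c_\varepsilon}{\sqrt b}+4c_\varepsilon\gamma .
$$
The choice of sign in step 3 gives
$$
f_j(P)-f_j(Q_j)\ge|a_j-\phi_j(Q_j)|-e_j\ge|\phi_j(P)-\phi_j(Q_j)|-2e_j .
$$
Fact 2.3 holds for every sequence of updates, so
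$$
\frac1J\sum_j\mathbb E|\phi_j(P)-\phi_j(Q_j)|
\le\sqrt{\frac{2\ln|\mathcal X|}{J}}+\frac{2c_\varepsilon}{\sqrt b}+8c_\varepsilon\gamma
\le\Big(\frac14+\frac14+\frac12\Big)\eta\rho .
$$
Apply (4) in each round, conditionally on the past, and average over the rounds. This gives $\frac1J\sum_j\Pr[z_j\in\mathcal T(P)]\ge\beta-\eta$. $\square$

The proof still works if the attacker sees all the intended messages of a round before acting. Theorems 3.3 and 5.2 together prove Theorem 1.1.

### 5.3 Simulating Statistical Queries

If the protocol announces who will answer a query, an adaptive attacker can corrupt exactly those users. So we let users volunteer at random. The attacker can then suppress few honest answers. It can still add false ones, but adding many makes the turnout visibly too high, and in that case we ask the query again.

**Theorem 5.3.** *Suppose an SQ algorithm solves $\mathcal T$ with probability $\beta$ using $q$ queries of tolerance $\tau\le1$. Let $\theta=\varepsilon\tau/100$. For every $n\ge24q\ln(8q/\eta)/\theta^2$, some protocol solves $\mathcal T$ with probability $\beta-\eta$ against adaptive attackers corrupting at most $\theta n$ users.*

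*Proof.* Let $p=1/(8q)$ and $u=\theta pn$. The protocol runs the SQ algorithm, drawing each query from its conditional law given the earlier queries and answers. All users start out *active*. The protocol runs for at most $2q$ slots. A slot with current query $\phi$ and $a$ active users proceeds as follows.

1. Each active user in turn tosses a fresh private coin. With probability $p$ it sends $\mathrm{RR}(\phi(x_i))$, and otherwise it sends $\bot$.
2. Every user who sent something other than $\bot$ becomes inactive. Let $N_+$ and $N_-$ count the positive and negative messages.
3. If $N_++N_-\le ap+12u$, *accept* and give the SQ algorithm the answer $c_\varepsilon(N_+-N_-)/(ap)$. Otherwise *reject* and keep the same query.

*Honest counts.* Let $\pi_\pm=\frac12(1\pm\phi(P)/c_\varepsilon)$, and let $H_\pm$ count the messages of each sign sent by uncorrupted users. An active uncorrupted user has so far sent only $\bot$, so its datum is independent of the past. Whether it is uncorrupted at its turn is decided before it tosses its coin.

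Let $a'\in[a-\theta n,a]$ be the number of active users who are uncorrupted at their turn. Then $H_\pm-a'p\pi_\pm$ is a sum of martingale differences bounded by 1, with total conditional variance at most $pn$. By Fact 2.4, it exceeds $u$ in absolute value with probability at most $2e^{-\theta^2pn/3}\le\eta/(4q)$. So with probability $1-\eta$, in every slot and for both signs,
$$
|H_\pm-ap\pi_\pm|\le2u. \tag{5}
$$
Assume (5) from now on. Let $F$ be the number of messages other than $\bot$ that corrupted users send in a slot. Then $|N_++N_--ap-F|\le4u$.

*The protocol finishes.* A rejected slot has $F>8u$. Each corrupted user contributes to $F$ in at most one slot, so at most $\theta n/(8u)=q$ slots are rejected. Hence $2q$ slots suffice. The total number of users who become inactive is at most $\theta n+2q(pn+4u)<n/2$, so $a\ge n/2$ throughout.

*The answers are valid.* An accepted slot has $F\le16u$. By (5),
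$$
\big|N_+-N_--ap\,\phi(P)/c_\varepsilon\big|\le20u .
$$
So the answer is within $20c_\varepsilon u/(ap)\le40c_\varepsilon\theta\le\tau$ of $\phi(P)$. Outside an event of probability $\eta$, the execution therefore agrees with a run of the SQ algorithm on valid answers. $\square$

Theorems 3.4 and 5.3 together prove Theorem 1.2.

## 6 Applications

If $\rho_\beta$ is finite, then it is at most 1, as one sees by taking $Q=\mathbb E_\mu P$. If it is infinite, the separation argument for (4) shows that the task can be solved with probability $\beta$ without any data. We assume below that it is finite.

### 6.1 Testing and Estimation

For these tasks, the slack in the success probability can be removed. Let $\vartheta(P)$ be a parameter in a metric space that contains $\mathcal Z$, and let $\mathcal T_\alpha$ be the task of estimating it within distance $\alpha$.

**Corollary 6.1.** *With $\rho=\rho_{1/2}(\mathcal T_\alpha)$,*
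$$
\gamma^*_{2/3}(\mathcal T_\alpha)\le42\,\varepsilon\rho
\qquad\text{and}\qquad
\gamma^*_{2/3}(\mathcal T_{3\alpha})\ge\varepsilon\rho/648 .
$$
*In particular, every decision problem has $\gamma^*_{2/3}=\Theta(\varepsilon\rho_{1/2})$.*

*Proof.* The first bound is Theorem 3.3 with $\eta=1/6$. The second follows from Theorem 5.2 once we show that $\rho_{5/6}(\mathcal T_{3\alpha})\ge\rho/3$.

Let $\mu$ have guessing probability at most $5/6$ for $\mathcal T_{3\alpha}$. If its guessing probability for $\mathcal T_\alpha$ is at most $1/2$, then $\kappa(Q,\mu)\ge\rho$ for every $Q$.

Otherwise, there is a $z$ such that $\vartheta(P)$ is within $\alpha$ of $z$ with probability above $1/2$, and farther than $3\alpha$ from $z$ with probability at least $1/6$. Let $\mu'$ be the equal mixture of $\mu$ conditioned on these two events. No output is within $\alpha$ of parameters from both events, so $\mu'$ has guessing probability at most $1/2$ for $\mathcal T_\alpha$. Since $\mu'\le3\mu$, we get $\rho\le\kappa(Q,\mu')\le3\kappa(Q,\mu)$.

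A decision problem is the case of the discrete metric on $\{0,1\}$ with $\alpha<1/3$. $\square$

### 6.2 Sample Complexity

Let $n^*_\beta$ be the least number of users with which a fully interactive $\varepsilon$-locally private protocol solves $\mathcal T$ with probability $\beta$ when there is no attacker.

**Corollary 6.2.** *For a universal constant $C$,*
$$
\gamma^*_{\beta-\eta}\ge\frac{\eta^2}{144\sqrt{n^*_{\beta+\eta}}}
\qquad\text{and}\qquad
\gamma^*_{\beta+\eta}\le\frac{C}{\eta^2}\Big(\frac{\varepsilon^2\ln|\mathcal X|}{n^*_{\beta-\eta}}\Big)^{1/4}.
$$

*Proof.* Let $\Pi$ have $n$ users and succeed with probability $\beta+\eta$. Fix $Q$ and $\mu$ with $g(\mu)\le\beta$. Using $\mathbb Er_i=1$ and $r-1-\ln r\le(r-1)^2/r$,
$$
\mathrm{KL}\big(\Pi(Q)\,\|\,\Pi(P)\big)=\sum_i\mathbb E[r_i-1-\ln r_i]\le e\,n\,\Delta(P)^2 .
$$
By Pinsker's inequality and Lemma 3.2, the success probability averaged over $\mu$ is at most $\beta+4\varepsilon\sqrt n\,\kappa(Q,\mu)$. Hence $\rho_\beta\ge\eta/(4\varepsilon\sqrt n)$, and Theorem 5.2 gives the first bound.

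For the second bound, Theorem 5.2 gives $n^*_{\beta-\eta}=O(\ln|\mathcal X|/\eta^4\varepsilon^2\rho_\beta^4)$. Solve for $\rho_\beta$ and apply Theorem 3.3. $\square$

Both bounds are attained for constant $\eta$. Estimating the mean of a bit within $\alpha$ has $n^*=\Theta(1/\varepsilon^2\alpha^2)$ and $\gamma^*=\Theta(\varepsilon\alpha)$, which attains the first. Estimating a mean on $\{\pm1/\sqrt d\}^d$ to small constant $\ell_2$ error has $n^*=\Theta(d/\varepsilon^2)$ [DR19] and $\gamma^*=\Theta(\varepsilon)$ (see below), which attains the second.

### 6.3 Examples

**Answering $d$ Queries (Table 1).** Let $d\ge2$, $\mathcal X=\{\pm1\}^d$, and $W_{jx}=x_j$.

*Non-interactive protocols.* By Parseval's identity and Cauchy–Schwarz, every matrix $A$ satisfies $\frac1d\sum_j\mathbb E_x[x_jA_{jx}]\le\gamma_2(A)/\sqrt d$, where $x$ is uniform. The left side equals 1 for $W$ and 0 for $w\mathbf 1^\top$. So
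$$
1\le\gamma_2(A)/\sqrt d+\|W-A-w\mathbf 1^\top\|_{\max}\quad\text{for all } A,w.
$$
Since $\gamma_2(W)\le\sqrt d$, we get $\omega_W(\tau)=\min\{1,\tau\sqrt d\}$. Theorems 4.1 and 5.1 now give the two new entries of the first row.

*Interactive protocols, strongly adaptive attackers.* Let $\alpha\le1/3$, let $Q$ be uniform, and let $\mu$ be uniform on the distributions $P_j(x)=(1+3\alpha x_j)Q(x)$. For the task of achieving error $\alpha$, we have $g(\mu)\le1/d$, and Parseval's identity gives $\kappa(Q,\mu)\le3\alpha/\sqrt d$. By Theorem 3.3, success with probability $2/3$ requires $\alpha\ge\sqrt d\,\gamma/(126\varepsilon)$. Theorem 5.1 matches this.

*Interactive protocols, oblivious or adaptive attackers.* Theorem 5.3 with $q=d$ gives error $O\big(\gamma/\varepsilon+\sqrt{d\log d/\varepsilon^2n}\big)$. Theorem 3.4 gives the lower bound $\Omega(\gamma/\varepsilon)$, because queries of tolerance $\tau$ cannot estimate a mean with error much below $\tau$.

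**Mean Estimation in Any Norm.** Let $\mathcal X\subset\mathbb R^d$, and let $W_{ux}=\langle u,x\rangle$, where $u$ ranges over a $\frac12$-net of the dual unit ball of size at most $5^d$. Estimating the mean in the given norm is equivalent to estimating $WP$, up to a factor of 4 in the error. So the optimal non-interactive error is $\Theta(\omega_W(\gamma/\varepsilon))$ once $n\ge d/\gamma^2$.

For Euclidean error on the Euclidean unit ball, $\gamma_2(W)\le1$. Theorem 5.1 then gives error $O((\gamma+\sqrt{d/n})/\varepsilon)$, which removes the $\sqrt{\log n}$ factors from the bound in [CSU21].

**Learning Parities.** Let $Q$ be uniform on labeled examples $(x,y)\in\{\pm1\}^d\times\{\pm1\}$. For each of the $N=\binom ds\ge2$ parities $\chi$ on $s$ variables, let $P_\chi(x,y)=(1+y\chi(x))Q(x,y)$. For the task of identifying $\chi$, the uniform prior has $g=1/N$, and Parseval's identity gives $\kappa\le1/\sqrt N$. So an $O(\varepsilon/\sqrt N)$ fraction of strongly adaptive corruptions defeats every locally private learner, however many users and rounds it has.
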